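\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Contractible $4$-Manifolds with Positive Scalar Curvature]{Contractible $4$-Manifolds with Uniformly Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a contractible $4$-manifold carrying a complete metric with $R\geq 1$ need not be homeomorphic to $\mathbf R^4$. There is a continuum of homeomorphism types of such manifolds, even with bounded geometry and linear volume growth. In dimensions $n\geq 5$, we show that the existence of a complete metric with $R\geq 1$ puts no restriction on the fundamental group at infinity of a contractible manifold.
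\end{abstract}

\maketitle

\section{Introduction}
By an open manifold we mean a smooth, connected, non-compact manifold without boundary. It is called \emph{tame} if it is the interior of a compact manifold. We write $R_g$ for the scalar curvature of a metric $g$, and all homology groups have integer coefficients.

A \emph{tower} is a sequence of groups and homomorphisms $G_1\leftarrow G_2\leftarrow\cdots$. It is \emph{pro-trivial} if for every $i$ the map $G_j\to G_i$ is trivial for some $j>i$. Two towers are \emph{pro-isomorphic} if suitable subsequences of them can be interleaved to form a single tower. A contractible open manifold $M$ of dimension at least two has one end. So there are connected sets $U_1\supset U_2\supset\cdots$ whose complements are relatively compact and exhaust $M$. Taking base points along a proper ray, we get the \emph{fundamental group at infinity}
\begin{equation}\label{Eq: tower}
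\pi_1^\infty(M):\qquad \pi_1(U_1)\longleftarrow\pi_1(U_2)\longleftarrow\pi_1(U_3)\longleftarrow\cdots.
\end{equation}
We say that $M$ \emph{realizes} a tower if, for some choice of the ray, \eqref{Eq: tower} is pro-isomorphic to it. For $\mathbf R^n$ with $n\geq 3$, the tower \eqref{Eq: tower} is pro-trivial.

In low dimensions, uniformly positive scalar curvature is known to single out Euclidean space. The first part of the next theorem is due to S. Chang, S. Weinberger and G. Yu, and the second part to O. Chodosh, D. M\'aximo and A. Mukherjee.

\begin{theorem}[\cite{CWY}, \cite{CMM}]\label{Thm: known}
Let $M^n$ be a contractible open manifold with a complete metric $g$ such that $R_g\geq 1$.
\begin{enumerate}[\rm(1)]
\item If $n=3$, then $M$ is diffeomorphic to $\mathbf R^3$.
\item If $n=4$ and $M$ is tame, then $M$ is homeomorphic to $\mathbf R^4$.
\end{enumerate}
\end{theorem}

In dimension three tameness is a consequence of the curvature condition, while in dimension four it is a hypothesis. This leaves the question whether every contractible $4$-manifold with a complete metric of uniformly positive scalar curvature is homeomorphic to $\mathbf R^4$. The answer is no, even under strong additional assumptions on the metric.

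\begin{theorem}\label{Thm: main1}
For $n=4$, and likewise for every $n>4$, there is a continuum of pairwise non-homeomorphic contractible open $n$-manifolds, none of them homeomorphic to $\mathbf R^n$, each of which carries a complete metric $g$ with $R_g\geq 1$, bounded geometry and linear volume growth.
\end{theorem}

\begin{remark}
Here bounded geometry means that the injectivity radius has a positive lower bound, and that the curvature tensor and each of its covariant derivatives are bounded. By Theorem \ref{Thm: known}, four is the lowest possible dimension, and none of our four-dimensional examples is tame.
\end{remark}

The examples are detected by their fundamental groups at infinity, so one may ask which of these are compatible with $R\geq 1$. From dimension five on, we answer this completely.

\begin{theorem}\label{Thm: main2}
Let $n\geq 5$.
\begin{enumerate}[\rm(1)]
\item Every tower that is realized by a contractible open manifold of some dimension $m\geq 4$ is also realized by a contractible open $n$-manifold carrying a complete metric with $R\geq 1$.
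\item A tower $(G_i)$ of finitely presented groups is realized by such an $n$-manifold if and only if the towers $(H_1(G_i))$ and $(H_2(G_i))$ are pro-trivial.
\end{enumerate}
\end{theorem}

In particular, every finitely presented group $G$ with $H_1(G)=H_2(G)=0$ appears as a constant tower, already in dimension five. In dimension four we prove statement (2) for towers of finitely generated free groups (Corollary \ref{Cor: free}). We do not know whether a non-trivial constant tower can occur in dimension four.

Let us mention some related work. In dimension three, J. Wang \cite{Wang} showed that the Whitehead manifold has no complete metric of positive scalar curvature at all. P. Sweeney \cite{Sweeney} obtained a five-dimensional version of Theorem \ref{Thm: known}(2) under an additional connectivity assumption. Recent constructions of uniformly positive scalar curvature on open manifolds and on interiors of compact manifolds are given by A. Das \cite{Das} and S. Chen \cite{Chen}.

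Our geometric tool is the surgery theorem of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY}. It gives positive scalar curvature on the boundary of a thickening of a complex of codimension at least three; see also Carr \cite{Carr}. Such boundaries are normally far from contractible. For instance, thickening the plane in $\mathbf R^5$ gives the boundary $\mathbf R^2\times\mathbf S^2$, where the spheres that carry the curvature are essential. In general, if $N$ is a five-dimensional thickening of a contractible $2$-complex $K$, then duality gives
\[
H_2(\partial N)\cong H^2_c(K).
\]
The point is that $H^2_c(K)$ depends only on the abelianization of $\pi_1^\infty(K)$, whereas $\partial N$ inherits all of $\pi_1^\infty(K)$. We therefore take for $K$ a mapping telescope of graphs, whose bonding maps are zero on homology but whose compositions never become trivial on fundamental groups. Towers of this kind go back to the continuum of Case and Chamberlin \cite{CC}. For Theorem \ref{Thm: main2} we also attach $3$-cells, as in Kervaire's construction of homology spheres \cite{Ker}. Infinitely many cells are needed, and the main step is to choose them so that no homology is left at infinity.

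Section 2 turns suitable complexes into contractible manifolds with $R\geq 1$. Theorem \ref{Thm: main1} is proved in Section 3, and Theorem \ref{Thm: main2} in Section 4.

\section{From Complexes to Manifolds}
We work with the following class of complexes.

\begin{definition}\label{Defn: model}
A \emph{model complex} is an infinite, locally finite, finite-dimensional, contractible CW complex $K$, together with connected subcomplexes $V_1\supset V_2\supset\cdots$ such that
\begin{itemize}
\item each $V_i$ contains all but finitely many cells of $K$, and $\bigcap_iV_i=\emptyset$;
\item the tower $(H_q(V_i))_i$ is pro-trivial for every $q\geq 1$.
\end{itemize}
\end{definition}

The aim of this section is the next proposition.

\begin{proposition}\label{Prop: realization}
Let $n\geq 4$, and let $K$ be a model complex of dimension at most $\min\{3,n-2\}$. Then the tower $(\pi_1(V_i))$ is realized by a contractible open $n$-manifold carrying a complete metric with $R>1$.
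\end{proposition}

We use some standard facts on locally finite, finite-dimensional complexes, for which we refer to \cite{Geo}. Cellular approximation holds for proper maps and proper homotopies. Compactly supported cohomology and the fundamental group at infinity are invariants of proper homotopy type. The ends and the fundamental group at infinity do not change when a locally finite family of cells of dimension at least three is attached.

By a \emph{handlebody} we mean a manifold $N=N_d$ built as follows. The manifold $N_0$ is a countable disjoint union of closed disks, and $N_k$ is obtained from $N_{k-1}$ by attaching $k$-handles along a locally finite family of disjoint framed $(k-1)$-spheres in $\partial N_{k-1}$.

\begin{lemma}\label{Lem: boundary}
Let $N^{n+1}$ be an orientable handlebody whose handles have index at most $n-2$. If $N$ is properly homotopy equivalent to a model complex $K$, then $\partial N$ is a contractible open $n$-manifold which realizes $(\pi_1(V_i))$.
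\end{lemma}
\begin{proof}
Turn the handles upside down. Then $N$ is obtained from $\partial N\times[0,1]$ by attaching, in finitely many rounds, locally finite families of handles of index at least three. Hence $\partial N$ is connected and simply connected, it has one end, and it has the same fundamental group at infinity as $N$ and $K$.

Since $K$ is contractible, $H_q(K,V_i)\cong\tilde H_{q-1}(V_i)$. So the tower $(H_q(K,V_i))_i$ is pro-trivial for every $q$. Passing to the direct limit in the universal coefficient sequences, we obtain
\[
H^q_c(N)\cong H^q_c(K)=\varinjlim_i H^q(K,V_i)=0\qquad\text{for all }q.
\]
By Poincar\'e--Lefschetz duality, $H_q(N,\partial N)\cong H_c^{n+1-q}(N)=0$ for all $q$. As $N$ is contractible, $\partial N$ is acyclic. Being simply connected, it is contractible.
\end{proof}

To keep the metric complete through infinitely many surgeries, we need to know the shape of the Gromov--Lawson metric. The following statement records the construction in \cite{GL}; see \cite[Theorem 3.1]{RS} for a detailed account, and \cite{BD} for the preservation of a positive lower bound.

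\begin{theorem}[Gromov--Lawson]\label{Thm: GL}
Let $(P,g)$ satisfy $R_g>1$, and let $S\subset P$ be a framed embedded sphere of codimension at least three. Let $T$ be a sufficiently thin closed tube around $S$. Then the manifold obtained by surgery on $S$ has a metric with $R>1$ which equals $g$ outside $T$. The part replacing $T$ consists of three consecutive pieces:
\begin{enumerate}[\rm(i)]
\item a compact hypersurface of $T\times\mathbf R$ with the induced metric, which continues $(P\setminus T)\times\{0\}$ smoothly and ends in a vertical cylinder over $\partial T'$, where $T'$ is a thinner tube;
\item a Riemannian product $\partial T'\times[0,\ell]$, where $\ell>0$ is arbitrary;
\item a compact cap, which is a product near its boundary.
\end{enumerate}
\end{theorem}

A smooth proper function $\rho:P\to[0,\infty)$ with bounded gradient will be called a \emph{height function}. If a height function exists, then metric balls are relatively compact, so the metric is complete. In the next lemma $P$ may be disconnected.

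\begin{lemma}\label{Lem: surgery}
Suppose that $(P,g)$ has $R_g>1$ and a height function. Let $P'$ be obtained by surgery on a locally finite family of disjoint framed spheres of codimension at least three. Then $P'$ has a metric with $R>1$ and a height function.
\end{lemma}
\begin{proof}
Let $\rho$ be a height function with $|\nabla\rho|\leq L$. Choose a locally finite family of disjoint thin tubes around the spheres. In each tube $T$ apply Theorem \ref{Thm: GL} with
\[
\ell=1+2\big(\max_T\rho-\min_T\rho\big).
\]
Fix a smooth function $\chi:[0,1]\to[0,1]$ which is $0$ near $0$, is $1$ near $1$, and satisfies $|\chi'|\leq 2$. We define $\rho'$ on $P'$ as follows. Outside the tubes, $\rho'=\rho$. On piece (i), $\rho'$ is the pull-back of $\rho$ under the projection to $T$, which is $1$-Lipschitz. On piece (ii) we set
\[
\rho'(x,t)=\big(1-\chi(t/\ell)\big)\rho(x)+\chi(t/\ell)\min_T\rho,
\]
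and on piece (iii) we set $\rho'=\min_T\rho$. Then $\rho'$ is smooth and $|\nabla\rho'|\leq L+1$. On the compact part that replaces $T$, it takes values between $\min_T\rho$ and $\max_T\rho$. Each sublevel set of $\rho$ meets only finitely many tubes, so $\rho'$ is proper.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: realization}]
We construct $(n+1)$-dimensional handlebodies $N_k$, properly homotopy equivalent to the skeleta $K^k$. Take one disk for each vertex and one $1$-handle for each edge, attached so that $N_1$ is orientable. Since $N_1$ has the homotopy type of a graph, it has a spin structure, which we fix.

Suppose that $N_{k-1}$ has been constructed, where $2\leq k\leq\dim K$. The attaching maps of the $k$-cells give a proper map from a disjoint union of $(k-1)$-spheres to $N_{k-1}$. Our assumption on $\dim K$ implies $2(k-1)<n$. The dual handles of $N_{k-1}$ have index at least $n-k+2>k-1$, so this map is properly homotopic to a map into $\partial N_{k-1}$. By general position, we may take it to be a proper embedding.

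It remains to frame the spheres. For $k=2$, the circles have trivial normal bundles of rank $n-1\geq 3$, and we choose the framings for which the spin structure extends over the handles. For $k=3$, the spheres lie in the spin manifold $\partial N_2$. Their normal bundles have rank $n-2\geq 3$ and vanishing $w_2$, so they are trivial, and we choose any framings. Attaching the handles gives $N_k$. By Lemma \ref{Lem: boundary}, the boundary $M$ of the last handlebody is contractible and realizes $(\pi_1(V_i))$.

Give each component of $\partial N_0$ the unit round metric. The function equal to $j$ on the $j$-th component is a height function. The manifold $\partial N_k$ is obtained from $\partial N_{k-1}$ by a locally finite family of surgeries of codimension $n-k+1\geq 3$. At most three applications of Lemma \ref{Lem: surgery} now give a complete metric on $M$ with $R>1$.
\end{proof}

We close the section with a well-known necessary condition, which involves no curvature.

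\begin{lemma}\label{Lem: necessary}
If $(G_i)$ is realized by a contractible open manifold $W$ of dimension $m\geq 4$, then $(H_1(G_i))$ and $(H_2(G_i))$ are pro-trivial.
\end{lemma}
\begin{proof}
Exhaust $W$ by compact smooth domains $C_i$ such that $U_i=\overline{W\setminus C_i}$ is connected and the inclusion $C_i\to C_{i+1}$ is null-homotopic. For $q=1,2$ there are isomorphisms
\[
H_q(U_i)\cong H_{q+1}(W,U_i)\cong H^{m-q-1}(C_i),
\]
compatible with the bonding maps. Since $m-q-1\geq 1$, the maps $H_q(U_{i+1})\to H_q(U_i)$ vanish. The natural map $H_q(U_i)\to H_q(\pi_1(U_i))$ is onto for $q=1,2$, and the conclusion is invariant under pro-isomorphism.
\end{proof}

\section{Towers of Free Groups}
Consider a tower of finitely generated free groups
\[
F_1\stackrel{\psi_1}{\longleftarrow}F_2\stackrel{\psi_2}{\longleftarrow}F_3\longleftarrow\cdots.
\]
We associate with it a $2$-complex $K(\psi)$. It has vertices $v_1,v_2,\ldots$, an edge $t_j$ from $v_j$ to $v_{j+1}$, and one loop at $v_j$ for each element of a fixed basis of $F_j$. Its $2$-cells are attached along the loops
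\begin{equation}\label{Eq: relators}
t_j\,x\,t_j^{-1}\,\psi_j(x)^{-1},\qquad j\geq 1,\quad x\text{ a basis element of }F_{j+1},
\end{equation}
and along the basis loops at $v_1$. We call the cells of the last kind the \emph{initial disks}. Thus $K(\psi)$ is a mapping telescope of wedges of circles, with the first wedge filled in.

\begin{lemma}\label{Lem: telescope}
If $(H_1(F_j))$ is pro-trivial, then $K(\psi)$ is a model complex whose tower $(\pi_1(V_j))$ is the given one.
\end{lemma}
\begin{proof}
Let $V_j$ be the part of the telescope from $v_j$ on, without the initial disks. It is an increasing union of finite telescopes, each of which deformation retracts onto the wedge of circles at $v_j$. So the inclusion of this wedge into $V_j$ is a homotopy equivalence. It follows that $\pi_1(V_j)=F_j$ and $H_q(V_j)=0$ for $q\geq 2$. By \eqref{Eq: relators}, the bonding maps along the ray $t_1t_2\cdots$ are the $\psi_j$. Finally, $K(\psi)$ is homotopy equivalent to the wedge of the initial disks, so it is contractible.
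\end{proof}

Combining this with Proposition \ref{Prop: realization} and Lemma \ref{Lem: necessary}, we obtain:

\begin{corollary}\label{Cor: free}
Let $n\geq 4$. A tower of finitely generated free groups is realized by a contractible open $n$-manifold carrying a complete metric with $R\geq 1$ if and only if its abelianization is pro-trivial.
\end{corollary}

\begin{remark}
This already gives one example. Let $F$ be free on $a,b$, and let every bonding map be
\[
a\mapsto[a,b],\qquad b\mapsto[a,b^2].
\]
This map is zero on $H_1(F)$. It is injective, since the two images do not commute and hence freely generate a free subgroup. So the tower is not pro-trivial, and the resulting $4$-manifold is not homeomorphic to $\mathbf R^4$.
\end{remark}

From now on, $F$ is the free group on $a,b$. To tell the manifolds apart, we say that a finite group $Q$ is a \emph{persistent quotient} of a tower $(G_i)$ if there are an index $i$ and a homomorphism $G_i\to Q$ such that $G_j\to G_i\to Q$ is onto for all $j\geq i$. This property is invariant under pro-isomorphism. It is also unchanged when the bonding maps are composed with inner automorphisms, so for the tower \eqref{Eq: tower} it does not depend on the ray. The set of persistent quotients of $\pi_1^\infty(M)$ is therefore a homeomorphism invariant of $M$. We write $A_k$ for the alternating group.

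\begin{lemma}\label{Lem: quotients}
For every subset $S\subset\{5,6,7,\ldots\}$ there are homomorphisms $\phi_j:F\to F$ with images in $[F,F]$ such that, for $k\geq 5$, the group $A_k$ is a persistent quotient of the tower $(F,\phi_j)$ if and only if $k\in S$.
\end{lemma}
\begin{proof}
Each $A_k$ is generated by two elements, so we can fix epimorphisms $p_k:F\to A_k$. Let $\mathcal N_j$ be the finite set of normal subgroups of $F$ whose quotient is isomorphic to $A_k$ for some $5\leq k\leq j+4$. We recall why the map
\begin{equation}\label{Eq: product}
F\longrightarrow\prod_{H\in\mathcal N_j}F/H
\end{equation}
is onto. Suppose that $F$ maps onto $F/H_1\times\cdots\times F/H_r$, and let $H$ be a further member of $\mathcal N_j$. The normal subgroups of a finite product of non-abelian simple groups are its subproducts. So $H$ cannot contain $H_1\cap\cdots\cap H_r$, as it would then be one of the $H_i$. Since $F/H$ is simple, this intersection maps onto $F/H$, and surjectivity follows by induction.

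The target of \eqref{Eq: product} is perfect, so $[F,F]$ also maps onto it. For $x\in\{a,b\}$ we can therefore choose $\phi_j(x)\in[F,F]$ such that, for all $H\in\mathcal N_j$,
\[
\phi_j(x)H=\begin{cases}xH&\text{if }H=\ker p_k\text{ for some }k\in S,\\ H&\text{otherwise.}\end{cases}
\]
If $k\in S$, then $p_k\circ\phi_j=p_k$ for all $j\geq k-4$, so $A_k$ is a persistent quotient. If $k\notin S$, then $p\circ\phi_j$ is trivial for every epimorphism $p:F\to A_k$ and every $j\geq k-4$, so $A_k$ is not a persistent quotient.
\end{proof}

The words $\phi_j(a)$ and $\phi_j(b)$ may be very long. To obtain bounded geometry, we break the maps $\phi_j$ into elementary steps. Let $\hat F$ be the free group on $a,b,c,d$.

\begin{lemma}\label{Lem: finite set}
There is a finite set $\mathcal E$ of endomorphisms of $\hat F$ such that every tower $(F,\phi_j)$ is pro-isomorphic to a tower $(\hat F,\psi_j)$ with all $\psi_j\in\mathcal E$.
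\end{lemma}
\begin{proof}
Let $\mathcal E$ consist of the two maps
\[
\iota:(a,b,c,d)\mapsto(c,d,1,1),\qquad\kappa:(a,b,c,d)\mapsto(a,b,1,1),
\]
and the eight automorphisms which multiply $c$ or $d$ on the right by one of $a^{\pm1},b^{\pm1}$ and fix the other generators. For any $\phi:F\to F$, the automorphism
\[
\alpha:(a,b,c,d)\mapsto\big(a,b,c\,\phi(a),d\,\phi(b)\big)
\]
is a composition of these automorphisms. The map $\hat\phi=\kappa\circ\alpha\circ\iota$ sends $(a,b,c,d)$ to $(\phi(a),\phi(b),1,1)$. It is the projection $\hat F\to F$, followed by $\phi$ and by the inclusion $F\to\hat F$. Hence $(F,\phi_j)$ is pro-isomorphic to $(\hat F,\hat\phi_j)$, which is a subsequence of a tower with bonding maps in $\mathcal E$.
\end{proof}

\begin{proposition}\label{Prop: bounded}
Let $n\geq 4$, and let $(\hat F,\psi_j)$ be a tower with all $\psi_j\in\mathcal E$ and with pro-trivial abelianization. Then it is realized by a contractible open $n$-manifold carrying a complete metric with $R>1$, bounded geometry and linear volume growth.
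\end{proposition}
\begin{proof}
We thicken $K(\psi)$ using only finitely many metric pieces. Fix a metric with $R>1$ on the $n$-disk $D$ which is a round cylinder near $\partial D$. Apply Theorem \ref{Thm: GL} to four pairs of interior points of $\partial D\times[0,1]$. This gives a metric with $R>1$ on
\[
B=\big(\mathbf S^{n-1}\times[0,1]\big)\,\#\,4\big(\mathbf S^1\times\mathbf S^{n-1}\big)
\]
which is the same cylinder near both boundary components. Gluing isometric copies $B_j$ of $B$, we form
\[
P=D\cup B_1\cup B_2\cup\cdots.
\]
This is the boundary of the orientable handlebody $N_1$ that thickens the $1$-skeleton of $K(\psi)$. The four handles of $B_j$ correspond to the four loops at $v_j$. Choose a smooth function $h:B\to[0,1]$ which is $0$ near the first boundary component and $1$ near the second. Then $\rho=0$ on $D$ and $\rho=j-1+h$ on $B_j$ defines a height function on $P$.

For each $\psi\in\mathcal E$ and $x\in\{a,b,c,d\}$, choose a loop $\gamma_{\psi,x}$ in the interior of $B_1\cup B_2$ which represents $t_1xt_1^{-1}\psi(x)^{-1}$. Choose also loops $\delta_x$ in the interior of $B_1$ which represent the four generators at $v_1$. Project these finitely many loops to the closed manifold $Y$ obtained by identifying the two boundary components of $B$. After a small perturbation, their projections are disjoint embedded circles. Fix framings and disjoint thin tubes for these circles in $Y$. Lifting them, we get framings and pairwise disjoint tubes for all translates of our loops in $P$. If the tubes are thin enough, each of them lies in the same two blocks as its core.

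Attach $2$-handles to $N_1$ along the loops $\delta_x$ and, for every $j$, along the translates of the four loops $\gamma_{\psi_j,x}$ to $B_j\cup B_{j+1}$. The resulting handlebody $N$ is orientable and properly homotopy equivalent to $K(\psi)$. By Lemmas \ref{Lem: telescope} and \ref{Lem: boundary}, $M=\partial N$ is contractible and realizes the given tower.

We now apply Lemma \ref{Lem: surgery}, making the same choices in any two tubes that are translates of each other. This is possible because translation is an isometry and changes $\rho$ by a constant. We obtain a complete metric on $M$ with $R>1$ and a height function $\rho'$, say with $|\nabla\rho'|\leq L$. On a part inserted in $B_j\cup B_{j+1}$, the function $\rho'$ takes values in $[j-1,j+1]$.

Fix an integer $k>L+1$. For $j>k+2$, the Riemannian manifold
\[
M_j=\{j-k<\rho'<j+k\},
\]
together with the function $\rho'-j$, is determined by the string $(\psi_{j-k-1},\ldots,\psi_{j+k+1})$. There are only finitely many such strings. The unit ball around a point with $\rho'\in[j,j+1]$ lies in $M_j$. Hence every unit ball in $M$ is isometric, preserving centers, to a unit ball centered in a fixed compact subset of $M$. This gives bounded geometry.

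The volumes of the $M_j$ are also uniformly bounded. A ball of radius $r$ around a point of $D$ lies in $\{\rho'\leq Lr\}$, so its volume is at most $C(1+r)$. The matching linear lower bound holds on any complete non-compact manifold of bounded geometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main1}]
Let $S$ be a non-empty subset of $\{5,6,7,\ldots\}$. The tower given by Lemma \ref{Lem: quotients} has pro-trivial abelianization. By Lemma \ref{Lem: finite set} and Proposition \ref{Prop: bounded}, it is realized by a contractible open $n$-manifold $M_S$ which has a complete metric with $R>1$, bounded geometry and linear volume growth. We have
\[
S=\{k\geq 5\,:\,A_k\text{ is a persistent quotient of }\pi_1^\infty(M_S)\}.
\]
So different sets $S$ give non-homeomorphic manifolds. Since $\pi_1^\infty(\mathbf R^n)$ has no non-trivial persistent quotient, none of them is homeomorphic to $\mathbf R^n$.
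\end{proof}

\section{The Case of Higher Dimensions}
When $n\geq 5$, Proposition \ref{Prop: realization} allows $3$-cells. Throughout this section, $X$ is an infinite, locally finite, simply connected $2$-complex. We are given connected subcomplexes $X=U_0\supset U_1\supset U_2\supset\cdots$ with empty intersection, each containing all but finitely many cells. Since there are no $3$-cells, the groups
\[
Z_i=H_2(U_i)
\]
form a decreasing sequence of subgroups of the cellular chain group $C_2(X)$, and $Z_i=Z_0\cap C_2(U_i)$. We first split $Z_0$ compatibly with this filtration.

\begin{lemma}\label{Lem: basis}
After passing to a subsequence of $(U_i)$ which still begins with $X$, there are finitely generated free abelian subgroups $E_0,E_1,\ldots$ of $Z_0$ such that
\[
Z_i=\bigoplus_{l\geq i}E_l\qquad\text{for all }i\geq 0.
\]
\end{lemma}
\begin{proof}
List the elements of $Z_0$ as $z_0,z_1,\ldots$. We choose indices $0=i_0<i_1<\cdots$ and subgroups $E_k$ inductively, such that
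\begin{equation}\label{Eq: splitting}
Z_{i_k}=E_k\oplus Z_{i_{k+1}},\qquad z_k\in E_0\oplus\cdots\oplus E_k.
\end{equation}
Suppose that $i_k$ and $E_0,\ldots,E_{k-1}$ have been chosen. Let $w$ be the last component of $z_k$ in the decomposition
\begin{equation}\label{Eq: partial}
Z_0=E_0\oplus\cdots\oplus E_{k-1}\oplus Z_{i_k}.
\end{equation}
Take $i_{k+1}>i_k$ so large that $U_{i_{k+1}}$ contains none of the cells appearing in $w$. The quotient $Z_{i_k}/Z_{i_{k+1}}$ embeds in $C_2(X)/C_2(U_{i_{k+1}})$, so it is free abelian of finite rank.

If $w=0$, let $E_k$ be spanned by lifts of any basis of this quotient. Otherwise, divide $w$ by the greatest common divisor of its coefficients to get a cycle $w'\in Z_{i_k}$. The class of $w'$ is primitive in $C_2(X)/C_2(U_{i_{k+1}})$, and hence in $Z_{i_k}/Z_{i_{k+1}}$. Extend it to a basis of the latter group, and let $E_k$ be spanned by $w'$ and lifts of the other basis elements. In both cases \eqref{Eq: splitting} holds.

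It follows from \eqref{Eq: splitting} that $Z_0=\bigoplus_lE_l$ and $\bigoplus_{l\geq k}E_l\subset Z_{i_k}$. By \eqref{Eq: partial}, this inclusion is an equality.
\end{proof}

\begin{proposition}\label{Prop: plus}
Suppose that the towers $(H_1(\pi_1(U_i)))$ and $(H_2(\pi_1(U_i)))$ are pro-trivial. Then $X$ is the $2$-skeleton of a model complex $K$ of dimension at most three, whose tower $(\pi_1(V_i))$ is a subsequence of $(\pi_1(U_i))$.
\end{proposition}
\begin{proof}
Pass to a subsequence for which all maps $H_2(\pi_1(U_l))\to H_2(\pi_1(U_{l-1}))$ vanish. This property is kept by further subsequences, so we may also assume the conclusion of Lemma \ref{Lem: basis}. For $l\geq 1$, Hopf's exact sequence
\[
\pi_2(U_{l-1})\longrightarrow H_2(U_{l-1})\longrightarrow H_2(\pi_1(U_{l-1}))\longrightarrow 0
\]
shows that every element of $E_l\subset H_2(U_l)$ is represented by a map $\mathbf S^2\to U_{l-1}$. By the Hurewicz theorem, every element of $E_0$ is represented by a map $\mathbf S^2\to X$.

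Choose a basis of each $E_l$, and attach a $3$-cell along such a map for every basis element. Let $K$ be the resulting complex. It is locally finite, because the finitely many cells belonging to $E_l$ are attached inside $U_{l-1}$. It is simply connected, and the cellular boundary maps $C_3(K)$ isomorphically onto $Z_0$. So $K$ is acyclic, and therefore contractible.

For $i\geq 1$, let $V_i$ be the union of $U_i$ and the $3$-cells belonging to the groups $E_l$ with $l\geq i+1$. These are nested connected subcomplexes with empty intersection, each omitting only finitely many cells, and $\pi_1(V_i)=\pi_1(U_i)$. The cellular boundary maps $C_3(V_i)$ isomorphically onto $Z_{i+1}$. Hence
\[
H_1(V_i)=H_1(\pi_1(U_i)),\qquad H_2(V_i)=Z_i/Z_{i+1},\qquad H_3(V_i)=0.
\]
The first tower is pro-trivial by assumption, and the bonding maps $Z_{i+1}/Z_{i+2}\to Z_i/Z_{i+1}$ of the second are zero. Thus $K$ is a model complex.
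\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main2}]
(1) Let $W$ be a contractible open manifold of dimension at least four, and let $X$ be the $2$-skeleton of a triangulation of $W$. Then $X$ is simply connected and one-ended, and it has the same fundamental group at infinity as $W$. By Lemma \ref{Lem: necessary}, the hypotheses of Proposition \ref{Prop: plus} hold. Since $n\geq 5$, Proposition \ref{Prop: realization} applies to the resulting model complex and gives the required manifold.

(2) The condition is necessary by Lemma \ref{Lem: necessary}. Conversely, choose finite presentation complexes $L_i$ of the groups $G_i$, and based cellular maps $L_{i+1}\to L_i$ inducing the bonding homomorphisms. Form their mapping telescope and attach a cone over $L_1$. The result is a contractible, locally finite complex. Let $X$ be its $2$-skeleton, and for $i\geq 1$ let $U_i$ be the $2$-skeleton of the part of the telescope from $L_i$ on. Then $X$ is simply connected and $(\pi_1(U_i))_{i\geq 1}$ is the tower $(G_i)$. Propositions \ref{Prop: plus} and \ref{Prop: realization} complete the proof.
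\end{proof}

\end{document}
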